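\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\operatorname}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\mon}{\mathit{mon}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
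\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Boundary strata of Hurwitz spaces in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}$ be a Hurwitz space of $G$-covers, where the finite group $G$ and the genus of the target are arbitrary. We index the irreducible strata of its compactification by decorated graphs, up to four elementary moves, with containment given by edge contraction. This extends a theorem of Glynn on covers of $\mathbb{P}^1$. We then eliminate the moves in an explicit range: a stratum is determined by its equivariant dual graph and one class in a Schur multiplier for each vertex, provided that each vertex has genus at least $24\log_2|G|+4$ or carries an explicit number of suitable branch points. The genus bound is optimal up to the constant. It comes from an entropy argument, which shows that every homomorphism to $G$ from a surface group of genus at least $11\log_2|G|+2$ kills a nonseparating simple closed curve.
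\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$. The $G$-covers of genus-$h$ curves that are branched over a marked set $B$, with prescribed local monodromy, form a \textit{Hurwitz space} $\mathcal{H}$. Covers of degree $d$ are the case $G=S_d$. The twisted covers of Abramovich, Corti and Vistoli \cite{ACV} give a compactification $\Hbar$ that is finite over $\Mbar_{h,B}$. The strata of $\Mbar_{h,B}$ are listed by stable graphs, and the \textit{strata} of $\Hbar$ are the connected components of their preimages. Listing these is harder, since even $\mathcal{H}$ can have many components.

Glynn \cite[Theorem 1.1]{Gly} gave such a list for degree-$d$ covers of $\mathbb{P}^1$, in terms of trees decorated by permutations, taken up to conjugation and braid moves. This leaves two questions. The first is what happens when the target has positive genus, so that dual graphs have cycles and braid moves no longer suffice. The second is how to recognise an equivalence class without searching through it. We answer the first in full, and the second in an explicit range.

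The data defining $\mathcal{H}$ is a \textit{portrait} $P$ (Definition \ref{def:portrait}). In Section \ref{sec:graphs} we define \textit{$P$-decorated graphs}, and an equivalence relation on them that is generated by four moves.

\begin{theorem}\label{thm:A}
Let $P$ be a portrait, with any finite group $G$ and any target genus $h$. The strata of $\Hbar$ are irreducible, and are in bijection with the set $\op{Stab}_{h,B}(P)$ of Hurwitz equivalence classes of $P$-decorated graphs. One stratum lies in the closure of another if and only if its decorated graph contracts to a decorated graph of the other.
\end{theorem}

A point of $\Hbar$ also has a simpler invariant, its \textit{$G$-graph} $\cG$. This is the dual graph of the source, with its $G$-action and local monodromies (Section \ref{sec:strata}). For a vertex $v$ of the dual graph of the target, let $h_v$ be its genus, and let $H_v\leq G$ be the stabiliser of a vertex of $\cG$ above it. Each half-edge or leg at $v$ has as its monodromy a conjugacy class of $H_v$. We call a class $c$, with elements of order $e$, \textit{frequent} at $v$ if it occurs in this way at least
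\[2e(|c|+1)+2\]
times. This number is at most $4|H_v|+2$. Finally, $v$ has a \textit{Schur invariant} in $H_2(H_v)$, which is computed by multiplying out its decoration in a Schur cover of $H_v$ (Section \ref{subsec:words}).

\begin{theorem}\label{thm:B}
Let $\cG$ be the $G$-graph of a point of $\Hbar$. Suppose that every vertex $v$ of the target satisfies at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $h_v\geq 24\log_2|H_v|+4$;
\item the classes that are frequent at $v$ generate $H_v$.
\end{enumerate}
Then the Schur invariants give a bijection
\[\{\text{strata of $\Hbar$ with $G$-graph $\cG$}\}\longrightarrow\Big(\prod_v H_2(H_v)\Big)\Big/\op{Aut}(\cG).\]
In particular, two points with this $G$-graph lie in the same stratum if and only if some isomorphism of their $G$-graphs matches their Schur invariants.
\end{theorem}

Condition (b) applies to covers of $\mathbb{P}^1$, so the theorem also sharpens Glynn's description in its original setting. At a vertex that satisfies neither condition, the moves are still needed, but the computation reduces to one whose size is bounded in terms of $|G|$ alone (Remark \ref{rem:bounded}).

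\begin{remark}\label{rem:sharp}
The logarithm in (a) has the right order: the theorem is false if (a) is weakened to $h_v\geq\frac18\log_2|H_v|$ (Proposition \ref{prop:sharp}). We do not know the right order in (b). It is natural to ask whether $O(\log|H_v|)$ occurrences of each class are enough, and we have not been able to prove or disprove this.
\end{remark}

\begin{example}
Let $G=A_5$, let $B$ be nonempty, and let every branch point have a $3$-cycle as its monodromy. Fix a stable graph with two vertices and one edge, in which each vertex has genus at least $146$ or at least $128$ legs. We count the divisors over this graph whose general source curve has two irreducible components.

Both vertex groups are $A_5$, and $H_2(A_5)=\Z/2$. The $G$-graph is determined by the conjugacy class of the monodromy $u$ at the node, and its automorphisms come from the centraliser of $u$. By \eqref{eq:repoint}, they act trivially on $(\Z/2)^2$ unless $u$ is an involution. In that case the centraliser lifts to the quaternion group in $\op{SL}_2(\mathbb{F}_5)$, and it changes both invariants simultaneously. The five classes of $A_5$ therefore give $4+2+4+4+4=18$ irreducible divisors. The associated degree-$5$ covers have only four combinatorial types in the sense of \cite{CMR}, one for each cycle type of $u$.
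\end{example}

\subsection{Proof strategy}
As in \cite{Gly}, we use augmented Teichm\"uller space to identify strata with topological types of pairs consisting of a cover and a multicurve. We record the genus of a vertex by extra loops, so that one new move accounts for the mapping classes that are not braids. This gives Theorem \ref{thm:A}.

Most of the work goes into Theorem \ref{thm:B}, which reduces to a statement about a single vertex. Two covers with the same Schur invariant become equivalent once standard summands are added to both, and the problem is to cancel those summands. We do this by finding such a summand inside every sufficiently large subsurface. For trivial handles, the pigeonhole principle needs genus about $|G|$. The following theorem replaces it.

\begin{theorem}\label{thm:C}
Let $\Sigma$ be a compact connected oriented surface of genus at least $11\log_2|G|+2$. The kernel of every homomorphism $\pi_1(\Sigma)\to G$ contains a nonseparating simple closed curve.
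\end{theorem}

The idea is to take a random counterexample, and to show that the entropy of the monodromy along a simple arc grows by a definite amount with each handle that the arc is allowed to use.

Livingston \cite{Liv00} asks for the least order of a finite quotient of a closed genus-$h$ surface group that kills no essential simple loop, and gives the upper bound $h^{2h+1}$. Theorem \ref{thm:C} gives the lower bound $2^{(h-2)/11}$. For nonseparating loops, mod $2$ homology gives the upper bound $4^h$, so the answer in that case is exponential in $h$.

\subsection{Relation to tropical geometry}
In positive genus, a loop in a stratum may permute the nodes of the target. The moves keep track of these permutations. In Section \ref{sec:trop} we use them to define a generalised extended cone complex $\Hbar^{\mathrm{trop}}$, and we obtain the following extension of \cite[Corollary 1.4]{Gly}.

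\begin{corollary}\label{cor:skeleton}
For every portrait, $\Hbar^{\mathrm{trop}}$ is isomorphic to the Berkovich skeleton of the stack of twisted covers, as a generalised extended cone complex with integral structure.
\end{corollary}

\subsection{Related work}
The decomposition of the boundary by $G$-graphs, and its description by gluing, are due to Bertin and Romagny \cite{BR} and to Schmitt and van Zelm \cite{SvZ}. Lemma \ref{lem:product} is a topological form of that description. Related decompositions appear in \cite{DG}, in \cite{Api} for targets of genus zero, and in the splitting formalism of Len, Molcho and Nabijou \cite{LMN}. He and Wu \cite{HW} adapt Glynn's trees to covers of a parametrised line.

For smooth targets, classification by Schur invariants is known once the genus or the number of branch points is large enough. For large genus this is due to Livingston \cite{Liv85}, Dunfield and Thurston \cite{DT}, and Catanese, L\"onne and Perroni \cite{CLP}. For many branch points it is due to Conway and Parker (see \cite{FV}) and to Ellenberg, Venkatesh and Westerland (see \cite{Woo}). Samperton \cite[Theorem 1.1]{Sam} treats the two cases together, and points out that he has no upper bound for the start of the stable range. Theorem \ref{thm:vertex} supplies bounds, and does so in the pointed form that gluing requires. For special classes, such as transpositions in $S_d$, better bounds than (b) are known for unpointed covers \cite{Kan}.

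The closest quantitative result for general groups that we know is Putman's homological stability theorem \cite[Theorem C]{Put}, whose range is linear in $|G|$. Our cancellation argument follows his strategy of finding trivial handles inside larger subsurfaces, and uses his connectivity theorem. The proof of Proposition \ref{prop:stable} adapts the group-completion argument in \cite{Woo}.

\subsection{Organisation}
\begin{description}[leftmargin=1.5em]
\item[\S\ref{sec:background}] recalls covers, Hurwitz spaces and Schur covers.
\item[\S\ref{sec:graphs}] introduces decorated graphs and their moves.
\item[\S\ref{sec:frames}] relates them to multicurves and proves Theorem \ref{thm:A}.
\item[\S\ref{sec:loops}] proves Theorem \ref{thm:C}, independently of the other sections.
\item[\S\ref{sec:pointed}] classifies the covers at a single vertex.
\item[\S\ref{sec:strata}] proves Theorem \ref{thm:B} and the sharpness of its genus bound.
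\item[\S\ref{sec:trop}] treats the skeleton.
\item[\S\ref{sec:appendix}] proves a lemma on generators that is used in \S\ref{sec:frames}.
\end{description}

\subsection{Conventions}
The ground field is $\mathbb{C}$, and moduli spaces are coarse except in Section \ref{sec:trop}. Surfaces are oriented, and homeomorphisms preserve orientation unless we say otherwise. Paths are concatenated from left to right, and $[a,b]=aba^{-1}b^{-1}$. Legs of graphs count as half-edges. Group homology has integer coefficients.

\section{Background}\label{sec:background}

Let $S$ be a closed connected surface of genus $h$, and let $B\subset S$ be a finite set with $2h-2+|B|>0$.

\subsection{Covers and portraits}
A \textit{$G$-cover} of $(S,B)$ is a closed surface $X$, possibly disconnected, with a left action of $G$ and an identification $X/G=S$, such that the action is free over $S\smallsetminus B$. The stabiliser of a point $p\in X$ is cyclic, and has a preferred generator $r(p)$, its \textit{rotation}: if we lift a small anticlockwise loop about the image of $p$, starting at a point $x$ near $p$, then we end at $r(p)x$.

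\begin{definition}\label{def:portrait}
A \textit{portrait} $P$ consists of $G$, $h$ and $B$ together with, for each $j\in B$, an element $g_j\in G$ and a subgroup $Z_j$ with $\langle g_j\rangle\leq Z_j\leq C_G(g_j)$. A \textit{$P$-cover} is a $G$-cover in which, over each $j\in B$, one $Z_j$-orbit of points of rotation $g_j$ has been marked.
\end{definition}

If $Z_j=C_G(g_j)$, the marking only prescribes the conjugacy class of the monodromy. If $Z_j=\langle g_j\rangle$, it selects a single point.

To recover the portraits of \cite{Gly}, take $G=S_d$. A point of rotation $g_j$ identifies the fibre of the degree-$d$ cover $X/S_{d-1}$ over $j$ with the set of cycles of $g_j$. Label some of these cycles, and let $Z_j$ be the subgroup of $C_G(g_j)$ that preserves each labelled cycle. A marking is then a labelling of the corresponding points of $X/S_{d-1}$. The Hurwitz spaces of \cite{Gly} consist of the components on which $X/S_{d-1}$ is connected.

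\subsection{Gluing}\label{subsec:gluing}
Suppose that $p$ and $p'$ lie in different orbits of a surface with a $G$-action, and that $r(p')=r(p)^{-1}$. To \textit{glue $p$ to $p'$}, remove small discs about both orbits and identify the boundary circles equivariantly, so that the circle about $p$ meets the circle about $p'$. The $\langle r(p)\rangle$-equivariant orientation-reversing homeomorphisms between these two circles form a connected space. Hence the result depends only on $p$ and $p'$, up to equivariant homeomorphism.

\subsection{Hurwitz spaces and their strata}
Let $\mathcal{H}$ be the moduli space of holomorphic $P$-covers, and let $\Hbar$ be the normalisation of $\Mbar_{h,B}$ in $\mathcal{H}$. This is the coarse space of the stack of marked twisted covers \cite{ACV}.

A \textit{multicurve} is a set of disjoint simple closed curves in $S\smallsetminus B$, all of whose complementary components in $S\smallsetminus B$ have negative Euler characteristic. Consider pairs $(X,\Delta)$ of a $P$-cover and a multicurve. Two pairs are \textit{equivalent} if there is an equivariant homeomorphism of the covers that preserves the markings, and whose quotient fixes $B$ pointwise and carries one multicurve to the other up to isotopy. The next proposition is the analogue of the reduction made in \cite[Section 2.8]{Gly}.

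\begin{proposition}\label{prop:pairs}
The strata of $\Hbar$ are irreducible, and correspond to equivalence classes of pairs. The strata whose closures contain the stratum of $(X,\Delta)$ are those of the pairs $(X,\Delta')$ with $\Delta'\subset\Delta$.
\end{proposition}

\begin{proof}
The pure mapping class group of $(S,B)$ acts on the finite set of isomorphism classes of $P$-covers. The components of $\mathcal{H}$ are the quotients $\mathcal{T}/\Lambda_X$, one for each orbit, where $\mathcal{T}$ is Teichm\"uller space and $\Lambda_X$ is the stabiliser of $X$. Let $\Tbar$ be the augmented Teichm\"uller space. By Hinich and Vaintrob \cite[Theorem 6.1.1]{HV}, its quotient by a finite-index subgroup underlies a complex orbifold, and is finite over $\Mbar_{h,B}$. Thus $\Tbar/\Lambda_X$ is normal, and is the corresponding component of $\Hbar$.

The space $\Tbar$ is the disjoint union of connected complex manifolds $\mathcal{T}_\Delta$, indexed by isotopy classes of multicurves. A sufficiently small neighbourhood of a point of $\mathcal{T}_\Delta$ meets $\mathcal{T}_{\Delta'}$ exactly when $\Delta'\subset\Delta$. So the image of $\mathcal{T}_\Delta$ is irreducible, and is open and closed in the preimage of a stratum of $\Mbar_{h,B}$. The strata therefore correspond to $\Lambda_X$-orbits of multicurves. The statement about closures follows because the quotient map is open.
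\end{proof}

\subsection{Schur covers}\label{subsec:schur}
A central extension $1\to N\to U\to H\to 1$ has a \textit{transgression} $H_2(H)\to N$. It is natural in the extension, and its image is $N\cap[U,U]$. Every finite group $H$ has a \textit{Schur cover} $\widetilde H$, meaning a central extension whose transgression is an isomorphism. We identify $H_2(H)$ with the kernel of $\widetilde H\to H$. It lies in $[\widetilde H,\widetilde H]$, so the preimage of $[H,H]$ is $[\widetilde H,\widetilde H]$.

\section{Decorated graphs}\label{sec:graphs}

\subsection{Decorations}
We use connected graphs with legs labelled by $B$, with first Betti number $h$, and with every vertex of valence at least three. Some of the loops are designated as \textit{handles}, and we do not count these as edges. Replacing the handles at each vertex by a weight equal to their number gives a stable graph of genus $h$. If $k$ is one half of an edge or handle, then $\bar k$ denotes the other half.

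\begin{definition}
A \textit{$P$-decoration} of such a graph consists of a cyclic order $\ord$ on the half-edges at each vertex, a \textit{monodromy} $\mon(k)\in G$ for each half-edge, and a \textit{transport} $\tr(k)$ for each half-edge. The transport lies in $G/Z_j$ if $k$ is the leg $j$, and in $G$ otherwise. We require that
\begin{enumerate}[label=(\roman*)]
\item $\mon(k_1)\cdots\mon(k_n)=1$ for the cycle $(k_1\,\ldots\,k_n)$ at each vertex;
\item $\tr(\bar k)=\tr(k)^{-1}$ and $\mon(k)^{-1}=\tr(k)\,\mon(\bar k)\,\tr(k)^{-1}$ if $k$ is not a leg;
\item $\mon(j)=\tr(j)\,g_j\,\tr(j)^{-1}$ for each leg $j$.
\end{enumerate}
\end{definition}

\subsection{Hurwitz equivalence}
To \textit{shift} $k$ by $\tau\in G$ is to replace $\mon(k)$ by $\tau\,\mon(k)\,\tau^{-1}$ and $\tr(k)$ by $\tau\,\tr(k)$, and to adjust $\tr(\bar k)$ accordingly. Shifts preserve (ii) and (iii). The following moves also preserve (i).
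\begin{description}[leftmargin=1.5em]
\item[Conjugation] Shift all the half-edges at one vertex by the same element.
\item[Braid move] If $k'$ directly follows $k$, shift $k'$ by $\mon(k)$ and interchange $k$ and $k'$ in the cyclic order.
\item[Twist] Shift $k$ by $\mon(k)$.
\item[Handle move] Suppose that $k,\bar k$ form a handle and that $\bar k$ directly follows $k$. Put $a=\tr(k)$ and $b=\mon(\bar k)^{-1}$, so that $\mon(k)=aba^{-1}$ and $\mon(k)\mon(\bar k)=[a,b]$. Replace $(a,b)$ by $(a,ba)$.
\end{description}

\begin{definition}
\textit{Hurwitz equivalence} is the equivalence relation generated by these moves and by isomorphisms of decorated graphs. Its set of classes is $\op{Stab}_{h,B}(P)$.
\end{definition}

When $h=0$, conjugations can make the transport along every edge trivial. For $G=S_d$, what remains is the data of a decorated tree in \cite{Gly}, up to the convention for composing paths.

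\subsection{Contraction}
To \textit{contract} an edge that is a loop, designate it as a handle. To contract any other edge $\{k,\bar k\}$, first conjugate so that $\tr(k)=1$. Then merge its endpoints, and replace the cycles $(k\,k_1\ldots k_n)$ and $(\bar k\,k_1'\ldots k'_m)$ by $(k_1\ldots k_n\,k_1'\ldots k_m')$. Condition (i) is preserved because $\mon(k)\mon(\bar k)=1$.

\section{Decorated graphs from multicurves}\label{sec:frames}

\subsection{Frames}
Let $\Delta$ be a multicurve. In each component of $S\smallsetminus\Delta$, choose a \textit{cut system}, that is, a set of disjoint curves avoiding $B$ whose complement in the component is connected and planar. Choose a point on each of these curves and on each curve of $\Delta$. Cutting along all the curves gives planar pieces $R_v$. In each $R_v$, choose an interior point $o_v\notin B$, and arcs $\alpha_k$ from $o_v$ to the chosen point of each boundary circle and to each point of $B\cap R_v$. The arcs should be disjoint away from $o_v$. We call this data a \textit{frame} for $\Delta$.

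The pieces are the vertices of a graph, whose edges are the curves of $\Delta$ and whose handles are the curves of the cut systems. The anticlockwise order of the arcs defines $\ord$. Let $\gamma_k$ be the loop that follows $\alpha_k$, goes once anticlockwise around the corresponding hole or marked point, and returns.

Now let $X$ be a $P$-cover, and choose a point $\tilde o_v$ over each $o_v$. For a path $\alpha$ from $o_v$ to $o_w$, define $\op{hol}(\alpha)\in G$ by requiring that the lift starting at $\tilde o_v$ ends at $\op{hol}(\alpha)\tilde o_w$. This is multiplicative in $\alpha$. Set
\[\mon(k)=\op{hol}(\gamma_k),\qquad \tr(k)=\op{hol}(\alpha_k\alpha_{\bar k}^{-1}).\]
For a leg $j$, the lift of $\alpha_j$ from $\tilde o_v$ ends at $tp$ for some marked point $p$ and some $t\in G$, and we set $\tr(j)=tZ_j$. This defines a $P$-decorated graph.

\begin{lemma}\label{lem:realise}
Every $P$-decorated graph arises in this way. An isomorphism between the decorated graphs of two pairs is induced by an equivalence of the pairs.
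\end{lemma}

\begin{proof}
The graph and its cyclic orders tell us how to glue holed spheres, so they determine $(S,B,\Delta)$ and the frame up to homeomorphism. By van Kampen's theorem, the fundamental groupoid of $S\smallsetminus B$ on the points $o_v$ is generated by the paths $\gamma_k$ and $\alpha_k\alpha_{\bar k}^{-1}$, with defining relations (i) and (ii). A decoration therefore determines a unique $G$-cover with chosen points $\tilde o_v$. By (iii), the cosets $\tr(j)$ are exactly the data of a marking.
\end{proof}

\subsection{Changing the frame}
Each move comes from a change of choices. Changing $\tilde o_v$ gives a conjugation. If $k'$ follows $k$, then replacing $\alpha_{k'}$ by an embedded arc homotopic to $\gamma_k\alpha_{k'}$ gives a braid move. Replacing $\alpha_k$ by $\gamma_k\alpha_k$ gives a twist. For a handle whose halves are adjacent, the loops $a=\alpha_k\alpha_{\bar k}^{-1}$ and $b=\gamma_{\bar k}^{-1}$ span a one-holed torus. Applying the appropriate Dehn twist about $a$ to the frame gives the handle move.

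\begin{lemma}\label{lem:frames}
Any two frames for $\Delta$ are related by isotopies, by these changes and by their inverses.
\end{lemma}

\begin{proof}
Write $F\sim F'$ for this relation, which is preserved by homeomorphisms that preserve $\Delta$. Suppose first that $F$ and $F'$ have the same cut systems. After an isotopy they have the same chosen points, and differ only by the arcs in the planar pieces. By Artin's generators for the braid group, together with twists about the boundary circles, the arc systems are related by braid moves and twists. So $F\sim F'$.

In general, use braid moves to make the halves of each handle of $F$ adjacent. Let $R$ be one of the surfaces obtained by cutting $S$ along $\Delta$. The mapping classes $\varphi$ of $R$ with $\varphi F\sim F$ form a subgroup. By the first paragraph, it contains every class that preserves the cut system. By the handle move, it contains the twist about the curve $a$ of each handle. It is therefore the whole group, by Lemma \ref{lem:generators}. The mapping class group of $R$ is transitive on cut systems, so we are back in the first case.
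\end{proof}

\begin{proposition}\label{prop:bijection}
Two pairs are equivalent if and only if their decorated graphs are Hurwitz equivalent. More precisely, a bijection between their multicurves is induced by an equivalence of pairs if and only if it is induced by a Hurwitz equivalence.
\end{proposition}

\begin{proof}
Given an equivalence of pairs, carry one frame across and apply Lemma \ref{lem:frames}. Conversely, every move can be realised by changing the choices for a fixed pair, and every isomorphism is realised by Lemma \ref{lem:realise}. None of the changes of frame alters the correspondence between edges and curves of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The bijection follows from Propositions \ref{prop:pairs} and \ref{prop:bijection} and Lemma \ref{lem:realise}. It remains to see that removing a curve from $\Delta$ contracts the corresponding edge $\{k,\bar k\}$. If the edge is a loop, we obtain a new frame by adding the curve to the cut system. Otherwise, choose the points $\tilde o_v$ so that $\tr(k)=1$, and collapse the path $\alpha_k\alpha_{\bar k}^{-1}$. The remaining arcs form a frame for the smaller multicurve. The two cyclic orders are spliced, and the other labels are unchanged.
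\end{proof}

\section{Simple loops in the kernel}\label{sec:loops}

\subsection{Arcs}
Let $\Sigma_k$ be a surface of genus $k$ with one boundary circle, and use an interval in the boundary as a basepoint. Let $M_k$ be its mapping class group. We regard $\Sigma_{k+l}$ as the boundary connected sum of $\Sigma_k$ on the left and $\Sigma_l$ on the right, so that $M_k\times M_l\subset M_{k+l}$.

In this section, an \textit{arc} is a nonseparating embedded arc whose endpoints lie in the base interval, directed from its left endpoint to its right endpoint. An arc closes up to a nonseparating simple closed curve. We use two facts.
\begin{enumerate}[label=(\arabic*)]
\item $M_k$ is transitive on isotopy classes of arcs, by the classification of surfaces.
\item If $x$ is an arc in $\Sigma_k$ and $y$ is an arc in $\Sigma_l$, then $x$, $y$ and $xy$ are arcs in $\Sigma_{k+l}$, up to homotopy.
\end{enumerate}
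Choose standard generators $a_i,b_i$ for $\pi_1(\Sigma_k)$ in which each $a_i$ is an arc. This identifies $\op{Hom}(\pi_1(\Sigma_k),G)$ with $G^{2k}$.

For $u,v\in G^{2k}$, the tuples $(u,v)$ and $(v,u)$ lie in the same orbit of $M_{2k}\times G$, where $G$ acts by conjugation. Indeed, let $\partial$ be the boundary monodromy of $v$. Braiding the two halves of $\Sigma_{2k}$ takes $(u,v)$ to $(v,\partial^{-1}u\partial)$, and conjugation takes this to $(\partial v\partial^{-1},u)$. A twist about the boundary of the first half then gives $(v,u)$.

\subsection{Entropy}
For probability measures on $G$, write $\op{Ent}$ for entropy in bits, and $\|\mu-\nu\|\in[0,1]$ for total variation distance. Write $\mu y$ for the right translate of $\mu$ by $y$, and $\check\mu$ for the image of $\mu$ under inversion. Let $\eta$ be the binary entropy function, and put $\phi(s)=1-\eta\big(\frac{1-s}{2}\big)$. The function $\phi$ is increasing and convex on $[0,1]$, and $\phi(\frac12)=0.188\ldots>\frac2{11}$. We have
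\begin{equation}\label{eq:fano}
\op{Ent}\Big(\frac{\mu+\nu}{2}\Big)-\frac{\op{Ent}(\mu)+\op{Ent}(\nu)}{2}\geq\phi(\|\mu-\nu\|).
\end{equation}
To see this, let a fair coin select $\mu$ or $\nu$, and draw a sample from it. The left side is the mutual information of the coin and the sample. The best guess for the coin is wrong with probability $(1-\|\mu-\nu\|)/2$, so \eqref{eq:fano} is Fano's inequality.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $K=\lfloor\frac{11}{2}\log_2|G|\rfloor+1$. By passing to a subsurface, it is enough to treat $\Sigma_{2K}$. Let $\Omega\subset G^{4K}$ be the set of homomorphisms that kill no nonseparating simple closed curve, and suppose that it is nonempty. It is invariant under $M_{2K}\times G$. Choose $\xi\in\Omega$ uniformly at random.

For an $M_k$-orbit $O\subset G^{2k}$, let $\mu_O$ be the law of $u(x)$, where $u$ is uniform on $O$ and $x$ is an arc in $\Sigma_k$. By (1), this does not depend on $x$. Let $O_k$ be the orbit of the restriction of $\xi$ to the first $k$ handles. Given $O_k$ and the values of $\xi$ on the other handles, this restriction is uniform on $O_k$. Put
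\[\mu_k=\mu_{O_k},\qquad F(k)=\E\op{Ent}(\mu_k),\qquad\varepsilon_k=\E\,\big\|\mu_k-\mu_k\,\xi(a_{k+1})\big\|.\]

\textbf{Step 1.} We show that $F(k+1)\geq F(k)+\phi(\varepsilon_k)$ for $1\leq k\leq K$. Given $O_k$ and the values on handle $k+1$, the elements $\xi(a_1)$ and $\xi(a_1a_{k+1})$ have laws $\mu_k$ and $\mu_k\,\xi(a_{k+1})$. This information determines $O_{k+1}$. Given only $O_{k+1}$, both elements have law $\mu_{k+1}$, by (2). Hence
\[\mu_{k+1}=\E\Big[\frac{\mu_k+\mu_k\,\xi(a_{k+1})}{2}\;\Big|\;O_{k+1}\Big].\]
The claim follows from concavity of entropy, inequality \eqref{eq:fano} and convexity of $\phi$.

\textbf{Step 2.} We show that $\varepsilon_k\geq\frac12$ for $1\leq k\leq K$. Let $u$ and $v$ be the restrictions of $\xi$ to the first $k$ handles and to the next $k$ handles. Let $\mu$ and $\nu$ be the measures attached to their $M_k$-orbits. Given these two orbits, $\xi(a_{k+1})$ has law $\nu$. Also, $(u,v)$ and $(v,u)$ have the same law, because the law of $(u,v)$ is invariant under $M_{2k}\times G$. Therefore
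\[\varepsilon_k=\E\sum_y\nu(y)\|\mu-\mu y\|=\E\sum_x\mu(x)\|\nu-\nu x\|.\]
Translation and inversion preserve distance, so $\|\mu-\mu y^{-1}\|=\|\mu-\mu y\|$ and $\|\check\nu-x\check\nu\|=\|\nu-\nu x\|$. The convolution $\mu*\check\nu$ is the $\nu$-average of the measures $\mu y^{-1}$, and is also the $\mu$-average of the measures $x\check\nu$. Thus
\[\E\|\mu-\check\nu\|\leq\E\|\mu-\mu*\check\nu\|+\E\|\mu*\check\nu-\check\nu\|\leq2\varepsilon_k.\]
On the other hand, $\mu$ and $\check\nu$ have disjoint supports. Otherwise there would be an arc in each half of $\Sigma_{2k}$ such that the two monodromies are inverse, and by (2) their product would be an arc killed by $\xi$. So $\|\mu-\check\nu\|=1$ always, and the claim follows.

The two steps give $\log_2|G|\geq F(K+1)\geq K\phi(\frac12)>\frac{2}{11}K>\log_2|G|$, which is a contradiction.
\end{proof}

\section{Pointed covers}\label{sec:pointed}

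Fix a finite group $H$. A \textit{pointed cover} is an $H$-cover of a closed connected marked surface, with one chosen point $p_j$ over each marked point $j$. Its \textit{type} is $(h,\bg)$, where $h$ is the genus of the base and $\bg=(g_j)$ lists the rotations of the $p_j$. Thus it is a $P$-cover with $Z_j=\langle g_j\rangle$, except that we now allow an unstable base. We write $\cong$ for equivalence of pointed covers, and $\cN(h,\bg)$ for the set of classes of \textit{connected} pointed covers of type $(h,\bg)$.

Replacing $p_j$ by another point of its orbit conjugates $g_j$, and identifies the corresponding sets $\cN(h,\bg)$. We may therefore assume that conjugate $g_j$ are equal. We call $g_j$ the \textit{colour} of $j$.

\subsection{Words and the Schur invariant}\label{subsec:words}
A frame in which the halves of each handle are adjacent presents a pointed cover as a \textit{word}. The word has an entry $(a,b)$ of monodromy $[a,b]$ for each handle. It has an entry $(t|g)$ of monodromy $tgt^{-1}$ for each marked point, where $g$ is the colour and $t\in H/\langle g\rangle$ is the transport. The product of the monodromies is $1$. The cover is connected exactly when the elements $a$, $b$ and $tgt^{-1}$ of all the entries generate $H$. With $u=tgt^{-1}$, braid moves and the handle move give
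\begin{align}
(t|g)\,(t'|g')&\sim(ut'|g')\,(t|g),\label{eq:m1}\\
(t|g)\,(a,b)&\sim(ua,b)\,(bt|g),\label{eq:m2}\\
(a,b)&\sim(a,ba).\label{eq:m3}
\end{align}
Braid moves also let us carry an entry past a neighbour in either direction without changing the neighbour, at the cost of shifting the entry that moves.

Fix a Schur cover $\widetilde H$ and a lift $\tilde g$ of each colour $g$. The \textit{Schur invariant} of a pointed cover $X$ is
\[\omega(X)=\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde t_j\tilde g_j\tilde t_j^{-1}\in H_2(H),\]
where the factors are taken in the order of the word. The lifts of $a_i$, $b_i$ and $t_j$ are arbitrary, and do not affect the value. Each move of Section \ref{sec:graphs} preserves the corresponding product in $\widetilde H$, up to conjugation. Since the product is central, Lemma \ref{lem:frames} shows that $\omega$ is an invariant of $X$. If $z$ centralises $g_j$, then replacing $p_j$ by $zp_j$ replaces $t_j$ by $t_jz^{-1}$, and so
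\begin{equation}\label{eq:repoint}
\omega\longmapsto\omega\cdot[\tilde z^{-1},\tilde g_j].
\end{equation}

\subsection{Sums}\label{subsec:sums}
Let $W$ be a connected pointed cover, and let $Q$ be any pointed cover. Their \textit{sum} $W\cs Q$ is obtained by gluing a point of $W$ to a point of $Q$, both away from the marked fibres. It is connected. It does not depend on the points, because the complement of the marked fibres in $W$ is connected, and a point can be slid through it by an equivariant isotopy. In terms of words, we may insert any conjugate of a word for $Q$ at any position of a word for $W$. Here a conjugate is obtained by shifting every half-edge by the same element. The order in which several summands are added to $W$ does not matter, and $\omega(W\cs Q)=\omega(W)\omega(Q)$.

We use two standard summands. The \textit{trivial handle} $T$ has the word $(1,1)$. For $g$ of order $e$, the \textit{block} $E_g$ has the word $(1|g)^e$.

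To \textit{attach a tube} is to glue two points of a single cover, away from the marked fibres. If the two points lie on the same component, then one can be slid next to the other. The tube then lies over a one-holed torus on which the cover is trivial. In particular, attaching a tube to a connected cover $W$ always gives $W\cs T$.

\begin{lemma}\label{lem:labels}
If $W$ is connected, then permuting the labels of the points of colour $g$ does not change the class of $W\cs E_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:m1}, two adjacent equal entries $(t|g)$ can exchange their labels. This permutes the labels within the block. Given an entry $(t|g)$ of $W$, we may insert the block next to it in the form $(t|g)^e$, and so exchange its label with one from the block. These transpositions generate the symmetric group.
\end{proof}

\subsection{Finding summands}
For an element $g$ of order $e$, with conjugacy class $c$, put $m=e(|c|+1)+1$. Also put
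\[K=\big\lfloor\tfrac{11}{2}\log_2|H|\big\rfloor+1,\qquad\ell=\lfloor\log_2|H|\rfloor,\qquad q=2K+\ell,\]
so that $2q\leq24\log_2|H|+4$.

\begin{lemma}\label{lem:find}
Let $X$ be a connected pointed cover.
\begin{enumerate}[label=(\alph*)]
\item Let $D$ be a subsurface of the base of genus $q$, with one boundary circle and no marked points. Then $X$ is trivial over some one-holed torus in $D$.
\item Let $D$ be a disc in the base containing exactly $m$ marked points, all of colour $g$. Then two disjoint subdiscs of $D$ split off summands $Q$ and $Q'$, whose removal does not change the monodromy group of $D$. Moreover, there is a pointed cover $Q''$ such that
\[V\cs Q\cs Q'\cong V\cs Q''\cs E_g\]
for every connected $V$, up to relabelling points of colour $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The proof of Theorem \ref{thm:C} finds a nonseparating curve with trivial monodromy in any subsurface of genus at least $2K$. By a change of coordinates, we can make it the $b$-curve of the last handle. Repeating this in the remaining handles, we obtain a word for $D$ with $\ell+1$ entries of the form $(a,1)$. Since $2^{\ell+1}>|H|$, one of these elements $a$ lies in the subgroup generated by the others. That handle is a tube whose two ends lie on the same component of the cover of the surgered subsurface. Sliding the ends together inside $D$ gives the required torus.

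(b) Since $m>e|c|$, some $e+1$ entries in $D$ have the same monodromy. Bring $e$ of them to the front without changing them. Their product is trivial, so they split off a summand $Q$. The monodromy group of $D$ is unchanged, because one more entry with this monodromy can be kept unchanged in the rest of the word. Since $m-e>e|c|$, we can repeat this to get $Q'$.

Conjugate the words of $Q$ and $Q'$ so that all their entries have monodromy $g$. Their transports then lie in $C_H(g)/\langle g\rangle$, and their entries commute by \eqref{eq:m1}. Now do the following for $s=1,\ldots,e$. Conjugate the second word by an element of $C_H(g)$ so that its first entry becomes $(1|g)$, and exchange this entry with entry $s$ of the first word. After each exchange, both words still consist of $e$ entries of monodromy $g$, so they still define summands. The conjugations do not change the class of the sum, because $V$ is connected. At the end, the first word is $E_g$. The second defines $Q''$, which does not depend on $V$.
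\end{proof}

\subsection{Cancellation}

\begin{proposition}\label{prop:cancel}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $h\geq2q$, then $X\mapsto X\cs T$ is a bijection $\cN(h,\bg)\to\cN(h+1,\bg)$.
\item If the colour $g$ occurs at least $2m$ times in $\bg$, then $X\mapsto X\cs E_g$ is a bijection $\cN(h,\bg)\to\cN(h,\bg')$, where $\bg'$ has $e$ more points of colour $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (b), Lemma \ref{lem:find} shows that every connected cover of either type has a summand $E_g$ with connected complement. By Lemma \ref{lem:labels}, we may therefore forget the labels of the points of colour $g$. In both cases, surjectivity follows from Lemma \ref{lem:find}.

For injectivity we construct an inverse. Let $Y$ be a connected cover of the larger type. Form a graph whose vertices are the isotopy classes of subsurfaces $D$ as in the relevant part of Lemma \ref{lem:find}, with an edge between two classes that have disjoint representatives.

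This graph is connected and has an edge. In (a), we use \cite[Theorem D]{Put}: the complex of embedded copies of $\Sigma_q$ in a compact surface of genus $n\geq q$ is $\frac{n-2q-1}{q+1}$-connected. Here $n=h+1\geq2q+1$, and we treat the marked points as boundary circles.

In (b), line up the $n\geq2m+1$ points of colour $g$ in a disc, and let $D_0$ enclose the first $m$. The mapping classes that permute these $n$ points and fix the other marked points act transitively on the vertices. By the Birman exact sequence, they are generated by the standard half-twists $\sigma_1,\ldots,\sigma_{n-1}$, together with classes supported outside a disc that encloses the first $n-1$ points. Every generator except $\sigma_m$ preserves $D_0$. Both $D_0$ and $\sigma_mD_0$ are disjoint from the disc that encloses the last $m$ points. Connectedness follows.

Given $D$, define a \textit{reduction} of $Y$ by making the choices of Lemma \ref{lem:find}. In (a), we replace the torus by a disc. In (b), we replace $Q\cs Q'$ by $Q''$. Reductions made in disjoint subsurfaces are equivalent. In (a), both are $W\cs T$, where $W$ is obtained by removing both tori. In (b), we have $Y\cong W\cs Q_1\cs Q_1'\cs Q_2\cs Q_2'$, where $W$ is connected because the monodromy group of each disc is unchanged. Both reductions are then equivalent to $W\cs Q_1''\cs Q_2''\cs E_g$.

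Since the graph is connected and has an edge, all reductions of $Y$ are equivalent. Their class therefore depends only on the class of $Y$. Finally, let $Y=X\cs T$ or $Y=X\cs E_g$, and choose $D$ in the base of $X$, away from the new summand. The reduction removes a copy of $T$ or $E_g$ from $X$, and the new summand restores it. So the reduction of $Y$ is $X$.
\end{proof}

\subsection{Classification}
Let $I$ be a set of pairwise non-conjugate elements whose conjugacy classes generate $H$. We choose it so that a colour conjugate to an element of $I$ is equal to that element. We write $X\cs Z$ for the result of adding a finite list $Z$ of blocks with colours in $I$, and $\omega(Z)$ for the product of their invariants.

\begin{proposition}\label{prop:stable}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $X,X'\in\cN(h,\bg)$ have the same Schur invariant, then $X\cs Z\cong X'\cs Z$ for some $Z$.
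\item Suppose that $\prod g_j\in[H,H]$, and let $\zeta\in H_2(H)$. For some $Z$, there is a connected cover with Schur invariant $\zeta\,\omega(Z)$ whose type is $(h,\bg)$ enlarged by the points of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the monoid generated by the symbols $(t|g)$, for $g\in I$ and $t\in H/\langle g\rangle$, subject to the relations \eqref{eq:m1}. Each block $(t|g)^e$ is central, and each generator divides a block. Inverting the blocks therefore gives the group $U$ with the same presentation. Thus every element of $U$ becomes a word after multiplication by enough blocks, and words that are equal in $U$ become equal in the monoid after multiplication by enough blocks.

The monodromy defines a surjection $\pi:U\to H$, and $y\,(t|g)\,y^{-1}=(\pi(y)t|g)$ for all $y\in U$. It follows that $\ker\pi$ is central, and that $U^{\mathrm{ab}}=\Z^I$, by counting the symbols of each colour. The assignment $(t|g)\mapsto\tilde t\tilde g\tilde t^{-1}$ lifts $\pi$ to a homomorphism $\tilde\pi:U\to\widetilde H$. Its image generates $\widetilde H$ modulo the centre, so it maps $[U,U]$ onto $[\widetilde H,\widetilde H]$. By naturality of the transgression, the composite
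\[H_2(H)\twoheadrightarrow\ker\pi\cap[U,U]\xrightarrow{\ \tilde\pi\ }H_2(H)\]
is the identity. Hence $\tilde\pi:[U,U]\to[\widetilde H,\widetilde H]$ is an isomorphism.

(i) Let $u$ be conjugate to an element of $I$. Insert a block of monodromy $u$ just before an entry of $X$. By \eqref{eq:m1} or \eqref{eq:m2}, we can multiply the transport $t_j$, or the first element $a$ of a handle, on the left by $u$. Then carry all the new points to the right-hand end, without further change to the original entries. The elements $u$ generate $H$, so in this way we can make every $t_j$ trivial. For a handle, we first make $a=b^{-1}$, then apply \eqref{eq:m3} to make $b=1$, and then make $a=1$.

Do the same for $X'$, and add blocks so that the same list $Z$ is used for both. Then $X\cs Z$ and $X'\cs Z$ have words
\[(1,1)^h\prod_j(1|g_j)\cdot w\qquad\text{and}\qquad(1,1)^h\prod_j(1|g_j)\cdot w'.\]
The words $w$ and $w'$ have the same image in $\Z^I$. They have the same image in $\widetilde H$, because $\omega(X)=\omega(X')$. They are therefore equal in $U$. After adding more blocks, they are related by braid moves. This proves (i) up to a permutation of the new labels within each colour, which Lemma \ref{lem:labels} removes.

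(ii) Choose $y\in[U,U]$ with $\tilde\pi(y)=(\prod\tilde g_j)^{-1}\zeta$. Multiply $y$ by enough blocks to obtain a word $w$ whose monodromies generate $H$. Then $(1,1)^h\prod_j(1|g_j)\cdot w$ is the required cover.
\end{proof}

\begin{theorem}\label{thm:vertex}
Suppose that $\prod g_j\in[H,H]$, and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $h\geq24\log_2|H|+4$;
\item $H$ is generated by the conjugacy classes $c$ that occur at least $2e(|c|+1)+2$ times in $\bg$, where $e$ is the order of the elements of $c$.
\end{enumerate}
Then $\omega:\cN(h,\bg)\to H_2(H)$ is a bijection.
\end{theorem}

\begin{proof}
In case (b), let $I$ consist of the colours in these classes. By Proposition \ref{prop:cancel}(b), adding any list $Z$ is a bijection. Injectivity and surjectivity now follow from the two parts of Proposition \ref{prop:stable}.

In case (a), let $I$ represent all the conjugacy classes. If $\omega(X)=\omega(X')$, then $X\cs Z\cong X'\cs Z$ for some $Z$. For each block in $Z$, take its mirror image, and glue each chosen point of the block to its mirror point. By Section \ref{subsec:gluing}, doing this on both sides gives equivalent covers.

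The operation replaces the block by a cover of the double of an $e$-holed sphere $R$. That cover extends over the handlebody $R\times[0,1]$. Compressing its meridians shows that it is obtained from the trivial cover of a sphere by attaching $e-1$ tubes. By Section \ref{subsec:sums}, we conclude that $X$ and $X'$ become equivalent after adding the same number of trivial handles. Proposition \ref{prop:cancel}(a) gives $X\cong X'$.

For surjectivity, let $\zeta\in H_2(H)$, and write $\zeta(\prod\tilde g_j)^{-1}$ as a product of commutators in $\widetilde H$. Use these commutators as handles, followed by the entries $(1|g_j)$. Add handles of the form $(u,1)$ until the cover is connected and the base has genus at least $h$. Its invariant is $\zeta$, and Proposition \ref{prop:cancel}(a) lowers the genus to $h$ without changing the invariant.
\end{proof}

\section{Strata from Schur invariants}\label{sec:strata}

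\subsection{$G$-graphs}
Given a pair $(X,\Delta)$, collapse each curve above $\Delta$ to a node. The \textit{$G$-graph} of the pair is the dual graph of the resulting surface, with one leg for every point above $B$. It carries the action of $G$, the genus of each component, the rotation of each half-edge, and the marked $Z_j$-orbit of legs above each $j\in B$. Isomorphisms are required to preserve all of this data. The quotient by $G$ is the dual graph of $\Delta$.

Fix a $G$-graph $\cG$ that occurs in $\Hbar$. Above each vertex $v$ of the quotient, choose a vertex $w_v$, with stabiliser $H_v$. Choose one half-edge from each $H_v$-orbit of half-edges at $w_v$, and let $\bg_v$ list their rotations. Write $\cN_v$ for the set $\cN(h_v,\bg_v)$ formed with the group $H_v$.

\begin{lemma}\label{lem:product}
The group $\op{Aut}(\cG)$ acts on $\prod_v\cN_v$, and its orbits correspond to the strata with $G$-graph $\cG$.
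\end{lemma}

\begin{proof}
Consider pairs $(X,\Delta)$ equipped with an isomorphism from $\cG$ to their $G$-graph. The normalised component indexed by $w_v$, with the points indexed by the chosen half-edges, is an element of $\cN_v$.

Conversely, suppose that we are given $Y_v\in\cN_v$ for all $v$. The components and special points of $\bigsqcup_vG\times_{H_v}Y_v$ are canonically indexed by the vertices and half-edges of $\cG$. Gluing the points that form edges gives a pair with an identification of its $G$-graph with $\cG$. By Section \ref{subsec:gluing}, the two constructions are mutually inverse on equivalence classes. The group $\op{Aut}(\cG)$ acts by changing the identification, and the lemma follows from Proposition \ref{prop:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each $\cN_v$ is nonempty, so the product of the entries of $\bg_v$ lies in $[H_v,H_v]$. Theorem \ref{thm:vertex} identifies $\cN_v$ with $H_2(H_v)$. We transport the action of $\op{Aut}(\cG)$ along these bijections, and apply Lemma \ref{lem:product}.
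\end{proof}

\begin{remark}\label{rem:bounded}
The replacement of $\cN_v$ by $H_2(H_v)$ can be made one vertex at a time. At any other vertex, Proposition \ref{prop:cancel} identifies $\cN_v$ with the set for a type of genus at most $24\log_2|H_v|+4$, in which each class $c$ occurs fewer than $2e(|c|+1)+2+e$ times. For a fixed $G$ there are only finitely many such types, whatever $h$ and $B$ may be.
\end{remark}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
For every $h\geq2$, there is a group $G$ with $\log_2|G|<8h$ and $H_2(G)=0$ whose space of connected unbranched covers of genus-$h$ curves is disconnected.
\end{proposition}

\begin{proof}
Let $\pi$ be the fundamental group of the closed surface of genus $h$. Choose a surjection $\pi\to\Z/3$, with kernel $\pi'$, and let $\lambda$ be a primitive cube root of unity. Let $L$ be the quotient of $H_1(\pi')\otimes_{\Z[\Z/3]}\Z[\lambda]$ by its torsion. An Euler characteristic count shows that $L$ is a free $\Z[\lambda]$-module of rank $2h-2$. Reducing modulo a prime above $13$ gives $V=\mathbb{F}_{13}^{\,2h-2}$, on which $\Z/3$ acts by a scalar of order three.

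The kernel of $\pi'\to V$ is normal in $\pi$. By Schur--Zassenhaus, the quotient is $G=V\rtimes\Z/3$. Write $\rho:\pi\to G$ for the quotient map. We have $\log_2|G|<8h$. Since the orders of $V$ and $\Z/3$ are coprime, $H_2(G)=(\bigwedge^2V)_{\Z/3}$. This vanishes, because $\Z/3$ acts on $\bigwedge^2V$ by a nontrivial scalar.

Every $\alpha\in\op{GL}(V)$ extends to an automorphism of $G$ that is the identity on $\Z/3$. Suppose that $\rho$ and $\alpha\rho$ define equivalent covers. As $\rho$ is onto, we can absorb an inner automorphism and write $\alpha\rho=\rho\varphi$ with $\varphi\in\op{Aut}(\pi)$. Then $\varphi$ induces a $\Z[\lambda]$-linear automorphism of $L$ that reduces to $\alpha$. Its determinant is a unit of $\Z[\lambda]$, so $(\det\alpha)^6=1$. Choosing $\det\alpha$ to generate $\mathbb{F}_{13}^\times$ gives two inequivalent covers.
\end{proof}

The two open strata obtained in this way have the same $G$-graph and the same Schur invariant. This proves the first assertion of Remark \ref{rem:sharp}.

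\section{Tropical Hurwitz space}\label{sec:trop}

Choose a representative of each $\theta\in\op{Stab}_{h,B}(P)$, with edge set $E_\theta$, and put $\overline\sigma_\theta=(\mathbb{R}_{\geq0}\cup\{\infty\})^{E_\theta}$. A contraction of $\theta$, followed by a Hurwitz equivalence to the representative of $\theta'$, gives an injection $E_{\theta'}\to E_\theta$. It therefore identifies $\overline\sigma_{\theta'}$ with a face of $\overline\sigma_\theta$. Define $\Hbar^{\mathrm{trop}}$ to be the colimit of the cones along all these maps. We include the case in which no edge is contracted. This gives a group $\op{Aut}(\theta)$ of permutations of $E_\theta$, induced by the Hurwitz equivalences from the representative to itself.

\begin{proof}[Proof of Corollary \ref{cor:skeleton}]
By \cite[Proposition 6.2.6]{ACP}, the skeleton of a toroidal Deligne--Mumford stack is glued from one extended cone for each stratum, taken modulo the monodromy group of that stratum. A twisted cover has the same deformation space as its twisted target \cite[Section 3]{ACV}. So the local branches of the boundary are indexed by the nodes of the target, and the cone of the stratum $\theta$ is $\overline\sigma_\theta$, with its standard lattice.

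Let $(X,\Delta)$ represent $\theta$. Over the simply connected manifold $\mathcal{T}_\Delta$, the nodes are labelled by the curves of $\Delta$. Isomorphisms between the covers at points of $\mathcal{T}_\Delta$ permute these labels by elements of the stabiliser of $\Delta$ in $\Lambda_X$, and every such element occurs. The monodromy group is therefore the image of this stabiliser in the symmetric group of $\Delta$. By Proposition \ref{prop:bijection}, it equals $\op{Aut}(\theta)$. Faces correspond to smoothing nodes, which is contraction by the proof of Theorem \ref{thm:A}. Proposition \ref{prop:bijection} again shows that the identifications of faces agree.
\end{proof}

\appendix
\section{Generators for mapping class groups}\label{sec:appendix}

\begin{lemma}\label{lem:generators}
Let $R$ be a compact connected surface of genus $n$ with marked points. For $1\leq i\leq n$, let $a_i$ and $b_i$ be curves that meet once, and that span disjoint one-holed tori without marked points. The group of mapping classes that fix the boundary and the marked points is generated by the twists $T_{a_i}$ and the classes that preserve every $b_i$.
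\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup that these classes generate. If $R$ is closed and unmarked, then Lickorish's generators \cite[Section 4.4]{FM} are twists about the $a_i$, about the $b_i$, and about curves disjoint from every $b_i$. This proves the lemma in that case.

Otherwise, let $R'$ be obtained by forgetting a marked point or by capping a boundary circle, and argue by induction. The complement of the $b_i$ is connected, so a class on $R'$ that preserves the $b_i$ lifts to a class on $R$ that does the same. Thus $\Gamma$ surjects onto the mapping class group of $R'$.

By the Birman exact sequence \cite[Section 4.2]{FM}, the kernel is generated by the boundary twist, if there is one, and by pushes along loops in $R'$. The boundary twist lies in $\Gamma$. The loops whose pushes lie in $\Gamma$ form a subgroup of $\pi_1(R')$ that is invariant under each $T_{a_i}$. It contains all loops that avoid the $b_i$, including based copies of the $b_i$. Applying $T_{a_i}$ to such a copy gives $b_ia_i^{\pm1}$, so the subgroup also contains based copies of the $a_i$. It is therefore all of $\pi_1(R')$.
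\end{proof}

\end{document}
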